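\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}

\title{From Tverberg cores to Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tverberg theorem, Radon partitions, Tverberg cores, Kalai's cascade conjecture.}
\subjclass[2020]{Primary 52A35; Secondary 52A37, 55M20.}

\begin{document}

\begin{abstract}
Let $T_r(S)$ be the set of $r$-Tverberg points of a finite set $S\subset\rr^d$. For prime powers $r$, Sober\'on showed that if $\dim T_r(S)\le k$ and $|S|\ge (r-1)(d+1)+t(k+1)+1$, then some $r$-Tverberg point survives the deletion of any $t$ points. Kalai's cascade conjecture predicts that for $t=1$ there is even a Tverberg partition into $r+1$ parts. For $r=2$ and every $k$ we obtain this partition using only $\lfloor k/5\rfloor$ additional points. This confirms the prediction for $r=2$ whenever $k\le4$ or $d\le 5$. We also confirm it for every $r$ when $k\le 1$. Finally, for point sets we remove the prime-power hypothesis from Sober\'on's theorem, for all $t$ and $k$.
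\end{abstract}

\maketitle

\section{Introduction}

Every large enough finite set in $\rr^d$ can be split into many parts whose convex hulls overlap. Tverberg determined how large the set must be, and the surveys \cite{BS18,BK22} describe the theory that grew out of his result.

\begin{theorem}[Tverberg 1966 \cite{Tve66}]
Any $(r-1)(d+1)+1$ points in $\rr^d$ can be divided into $r$ parts whose convex hulls have a common point.
\end{theorem}

Such a division is a \emph{Tverberg $r$-partition}. For a finite set $S\subset\rr^d$, in which we allow repeated points, let $T_r(S)$ be the set of points that lie in the convex hulls of $r$ pairwise disjoint subsets of $S$. It is a finite union of polytopes. The elements of $T_2(S)$ are the \emph{Radon points} of $S$.

Kalai's cascade conjecture is the inequality $\sum_{r=1}^{|S|}\dim T_r(S)\ge0$, where $\dim\emptyset=-1$. This paper concerns the following consequence of it. It says that if $T_r(S)$ has smaller dimension than it would have for generic points, then one more part is possible.

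\begin{conjecture}[Kalai, see \cite{Kal00,BK22,Sob26}]\label{conj:kalai}
Let $r,d\ge1$ and $k\ge0$ be integers. If $S\subset\rr^d$ has at least $(r-1)(d+1)+k+2$ points and $\dim T_r(S)\le k$, then $T_{r+1}(S)\ne\emptyset$.
\end{conjecture}

The cases $r=1$ and $k\ge d$ are the theorems of Radon and Tverberg. Kadari settled $d\le2$ (see \cite{BK22,Sob26}), and Schnider proved an analogue for Tukey depth \cite{Sch23}. B\'ar\'any and Kalai single out the case $r=2$ \cite[Section 5]{BK22}, which Sober\'on recently proved for $k=0$ \cite{Sob26}.

For general $k$, Sober\'on obtained a weaker conclusion from the same hypothesis. The \emph{core} $C^t_r(S)$ consists of the points that belong to $T_r(S\setminus S')$ for every $t$-element subset $S'\subset S$. It contains $T_{r+t}(S)$.

\begin{theorem}[Sober\'on 2026 \cite{Sob26}]\label{thm:soberon}
Let $r$ be a prime power, $t\ge1$ and $k\ge 0$. If $S\subset\rr^d$ has at least $(r-1)(d+1)+t(k+1)+1$ points and $\dim T_r(S)\le k$, then $C^t_r(S)\neq\emptyset$.
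\end{theorem}

He proved this more generally for continuous maps from a simplex to $\rr^d$. In that setting the condition on $r$ cannot be dropped \cite{MW15,Fri15}. He also showed that $C^1_2(S)\ne\emptyset$ does not imply $T_3(S)\neq\emptyset$, and asked when a non-empty core can be turned into a partition.

We strengthen Theorem~\ref{thm:soberon} for point sets in three ways. Our main result replaces the Radon core by a Tverberg $3$-partition, for all $k$ and $d$.

\begin{theorem}\label{thm:radon}
Let $d\ge1$ and $k\ge0$. If $S\subset\rr^d$ has at least $d+k+3+\lfloor k/5\rfloor$ points and $\dim T_2(S)\le k$, then $S$ has a Tverberg $3$-partition.
\end{theorem}

The conjectured number of points is $d+k+3$. Hence Conjecture~\ref{conj:kalai} holds for $r=2$ and $k\le4$. Together with Tverberg's theorem, this settles the case $r=2$ completely in dimensions $d\le5$. We have not been able to remove the term $\lfloor k/5\rfloor$.

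The second result gives a partition for any number of parts, with no additional points, when the Tverberg points form a graph.

\begin{theorem}\label{thm:graph}
Conjecture~\ref{conj:kalai} holds for $k\le1$ and all $r$ and $d$.
\end{theorem}

The third result removes the arithmetic condition from Theorem~\ref{thm:soberon}. For $p\in\rr^d$, let $KG_p$ be the graph whose vertices are the subsets of $S$ with $p$ in their convex hull, and whose edges join disjoint subsets. It has a clique of size $r+t$ exactly when $p\in T_{r+t}(S)$. We obtain the corresponding bound for its chromatic number.

\begin{theorem}\label{thm:core}
Let $r\ge2$, $d,t\ge1$ and $k\ge0$ be arbitrary integers. If $S\subset\rr^d$ has at least $(r-1)(d+1)+t(k+1)+1$ points and $\dim T_r(S)\le k$, then there is a point $p\in C^t_r(S)$. Moreover, $p$ can be chosen so that $\chi(KG_p)\ge r+t$.
\end{theorem}

The proof of Theorem~\ref{thm:radon} uses only convexity and linear algebra. If there is no Tverberg $3$-partition, we relax the problem until it has solutions and choose an extreme one. We then dissolve each of its three parts in turn to obtain large families of Radon points. The other two proofs rely on the homological connectivity of the space of Tverberg partitions, which was discovered by Wdowinski \cite{Wdo25}.

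Section~\ref{sec:radon} contains the proof of Theorem~\ref{thm:radon} and is independent of the rest. Section~\ref{sec:prelim} sets up the topology. Theorems~\ref{thm:core} and~\ref{thm:graph} are proved in Sections~\ref{sec:core} and~\ref{sec:graph}. In Section~\ref{sec:remarks} we discuss sharpness and show that none of the three results extends to continuous maps.

Throughout, $S=\{x_1,\dots,x_N\}$ and $v_i=(x_i,1)\in\rr^{d+1}$. We identify subsets of $S$ with subsets of $[N]$.

\section{Radon partitions}\label{sec:radon}

Let
\[
W=\Big\{\alpha\in\rr^N:\sum_i\alpha_iv_i=0\Big\},\qquad m=\dim W\ge N-d-1,
\]
and assume $m\ge1$. Let $\lambda_i\in W^*$ be the $i$-th coordinate functional, and for $I\subset[N]$ put $\rk I=\dim\spn\{\lambda_i:i\in I\}$. The quantity we want to bound is the \emph{defect}
\[
\delta=m-1-\dim T_2(S).
\]
We will show that $m\ge6\delta+1$ whenever $T_3(S)=\emptyset$.

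We describe Tverberg $3$-partitions in terms of $W$, as in Gale duality (compare \cite{HMRS25}). Consider the plane $\Pi=\{(z^0,z^1,z^2)\in\rr^3:z^0+z^1+z^2=0\}$. Let $Y_0,Y_1,Y_2\subset\Pi$ be the open rays spanned by
\[
(0,-1,1),\qquad(1,0,-1),\qquad(-1,1,0),
\]
and let $Y=\{0\}\cup Y_0\cup Y_1\cup Y_2$. The ray $Y_s$ lies on the line $z^s=0$, and $\Pi\setminus Y$ consists of three open sectors of angle $2\pi/3$. Define
\[
\Lambda=\{(\alpha^0,\alpha^1,\alpha^2)\in W^3:\alpha^0+\alpha^1+\alpha^2=0\},
\]
a space of dimension $2m$. For $i\in[N]$, let $z_i=(z_i^0,z_i^1,z_i^2):\Lambda\to\Pi$ be given by $z_i^s=\alpha^s_i$.

Suppose that a non-zero $y\in\Lambda$ has $z_i(y)\in Y$ for all $i$. Then $y=(a^1-a^2,\,a^2-a^0,\,a^0-a^1)$ for non-negative vectors $a^0,a^1,a^2\in\rr^N$ with pairwise disjoint supports, not all zero. The three vectors $\sum_ia^s_iv_i$ are equal, so $T_3(S)\ne\emptyset$.

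For pairwise disjoint sets $P,Q,C\subset[N]$, consider the family of functionals
\[
\ff(P,Q,C)=(z_i^1)_{i\in P}\cup(z_i^2)_{i\in Q}\cup(z_i^0)_{i\in C}
\]
on $\Lambda$. The first lemma bounds the defect in terms of such families. Its first part is a rank count similar to Draisma's bound for secant dimensions \cite{Dra08}.

\begin{lemma}\label{lem:rank}
Let $\beta\in W$ be positive on $P$, negative on $Q$, and zero on $C$.
\begin{enumerate}
\item[(i)] We have $\rk P+\rk Q\le2m-\delta$.
\item[(ii)] If $\ff(P,Q,C)$ is linearly independent, then $|P|+|Q|+|C|\le2m-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By perturbing $\beta$ and enlarging $P$ and $Q$, we may assume that $\lambda_i=0$ for all $i\notin P\cup Q$. The linear map $\Phi(\alpha)=\sum_{i\in P}\alpha_iv_i$ sends a neighborhood of $\beta$ in $W$ into the cone over $T_2(S)\times\{1\}$. This cone has dimension $m-\delta$, so $\dim\ker\Phi\ge\delta$. Each element of $\ker\Phi$ is the sum of an element of $W$ vanishing on $Q$ and an element of $W$ vanishing on $P$. Thus $\delta\le(m-\rk Q)+(m-\rk P)$.

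(ii) Substitute $z_i^0=-z_i^1-z_i^2$ in the exterior product of $\ff(P,Q,C)$ and expand. Some term is non-zero, so there is a partition $C=C'\sqcup C''$ for which $\ff(P\cup C',Q\cup C'',\emptyset)$ is independent. Then
\[
\rk(P\cup C')+\rk(Q\cup C'')=|P|+|Q|+|C|.
\]
The functionals $\lambda_i$ with $i\in C$ are independent. We can therefore perturb $\beta$ to make it positive on $P\cup C'$ and negative on $Q\cup C''$, and then apply (i).
\end{proof}

The second lemma produces independent families from the absence of Tverberg $3$-partitions. We state it for an arbitrary vector space to allow an induction.

\begin{lemma}\label{lem:flag}
Let $V$ be a real vector space of dimension $n$, and let $z_i:V\to\Pi$, $i\in E$, be finitely many linear maps. For $I\subset E$ put
\[
\Sigma_I=\{y\in V:z_i(y)\in Y\text{ for all }i\in I\}.
\]
Assume that some linear functional is negative on $\Sigma_E\setminus\{0\}$. Then there are pairwise disjoint sets $A_0,A_1,A_2\subset E$, distinct indices $j_1,\dots,j_e\in E$ outside these sets, and vectors $y_1,\dots,y_e\in V$ with the following properties.
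\begin{enumerate}
\item[(a)] $|A_0|+|A_1|+|A_2|+e=n$, and $y_1,\dots,y_e$ is a basis of the subspace defined by the equations $z_i^s=0$ for $s\in\{0,1,2\}$ and $i\in A_s$.
\item[(b)] For $i\in A_s$, the sequence $z_i(y_1),\dots,z_i(y_e)$ has a non-zero term, and its first non-zero term lies in $Y_s$.
\item[(c)] For each $\nu$, we have $z_{j_\nu}(y_\nu)\notin Y$, and $z_{j_\nu}(y_\mu)=0$ for all $\mu<\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$ take $e=0$ and empty sets. Let $n\ge1$, and let $\varphi$ be negative on $\Sigma_E\setminus\{0\}$. Write each $\Sigma_I$ as a finite union of cones, each generated by finitely many non-zero vectors. After a small perturbation, $\varphi$ is still negative on $\Sigma_E\setminus\{0\}$ and vanishes on none of these generators. Then, for every $I$, either $\varphi$ takes a positive value on $\Sigma_I$ or it is negative on $\Sigma_I\setminus\{0\}$.

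The first alternative holds for $I=\emptyset$ and fails for $I=E$. Choose an inclusion-maximal $I$ for which it holds, and choose $j_1\in E\setminus I$. By maximality,
\begin{equation}\label{eq:violated}
z_{j_1}(y)\notin Y\quad\text{for every non-zero }y\in\Sigma_I\text{ with }\varphi(y)\ge0.
\end{equation}
Let $U$ be a sector of $\Pi\setminus Y$ that contains $z_{j_1}(y)$ for some $y\in\Sigma_I$ with $\varphi(y)>0$. Let $\psi$ be a linear functional on $\Pi$ that is positive on $\overline U\setminus\{0\}$, and put
\[
X=\{y\in\Sigma_I:\ \varphi(y)\ge0,\ z_{j_1}(y)\in\overline U,\ \psi(z_{j_1}(y))=1\}.
\]
Without its last equation, this defines a finite union of polyhedral cones. By \eqref{eq:violated}, $\psi\circ z_{j_1}$ is positive on this union away from the origin. Hence $X$ is a finite union of polytopes.

Let $y_1$ be a vertex of $\conv X$ at which $\varphi$ is largest. Then $y_1\in X$, $\varphi(y_1)>0$ and $z_{j_1}(y_1)\in U$. Since $X$ lies in a hyperplane that misses the origin, there is a linear functional $\varphi'$ that vanishes at $y_1$ and is negative on $X\setminus\{y_1\}$.

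Now localize at $y_1$. Put
\begin{gather*}
B_s=\{i\in I:z_i(y_1)\in Y_s\},\qquad E'=\{i\in I:z_i(y_1)=0\},\\
V_1=\{y\in V:z_i^s(y)=0\text{ for all }s\text{ and all }i\in B_s\}.
\end{gather*}
The functional $\varphi'$ and the maps $z_i$ with $i\in E'$ descend to $V'=V_1/\rr y_1$. Suppose that $y\in V_1\setminus\rr y_1$ has $z_i(y)\in Y$ for all $i\in E'$. For small $\eps>0$, the vector $y_1+\eps y$ lies in $\Sigma_I$ and is a positive multiple of a point of $X\setminus\{y_1\}$. Therefore $\varphi'(y)<0$.

The induction hypothesis thus applies to $V'$ and $E'$. It gives sets $A_s'$, indices $j_2,\dots,j_e$, and vectors that we lift to $y_2,\dots,y_e\in V_1$. Among the equations defining $V_1$, choose $n-\dim V_1$ independent ones. Obtain $A_s$ by adding to $A'_s$ the chosen indices from $B_s$. Properties (a), (b) and (c) follow from the same properties in $V'$ and the definitions of $B_s$ and $E'$.
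\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
Suppose that $T_3(S)=\emptyset$. Then $\Sigma_{[N]}=\{0\}$ in $V=\Lambda$, so Lemma~\ref{lem:flag} applies with $n=2m$. Put $J=\{j_1,\dots,j_e\}$. Note that $e\ge1$, by (a) and (b). For $s=0,1,2$ let
\[
J_s=\big\{j\in J:\lambda_j\in\spn\{\lambda_i:i\in A_s\}\big\}.
\]
If $j_\nu\in J_s$, then $z^s_{j_\nu}(y_\nu)=0$. A non-zero vector of $\Pi$ has at most one zero coordinate, so $J_0,J_1,J_2$ are pairwise disjoint.

\begin{claim}\label{claim:count}
For each $s$,
\begin{enumerate}
\item[(1)] $|J_s|\ge\delta$,
\item[(2)] $|A_s|\ge2\delta+|J_s|$, and
\item[(3)] if $j_1\in J_s$, then $|J_s|\ge\delta+1$.
\end{enumerate}
\end{claim}

\begin{proof}
The construction is symmetric under cyclic shifts of $s$, so we take $s=0$. For a small $\eps>0$ write
\[
y_1+\eps y_2+\dots+\eps^{e-1}y_e=(\alpha^0,\alpha^1,\alpha^2).
\]
By (a) and (b), $\alpha^0$ is positive on $A_1$, negative on $A_2$, and zero on $A_0\cup J_0$. By the definition of $J_0$, we can perturb $\alpha^0$ to a vector $\beta\in W$ that still vanishes on $A_0\cup J_0$, has no zero coordinate in $J\setminus J_0$, and has the sign of $\alpha^0$ wherever $\alpha^0$ is non-zero. Let
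\[
P=A_1\cup\{j\in J:\beta_j>0\},\qquad Q=A_2\cup\{j\in J:\beta_j<0\}.
\]
Then
\begin{equation}\label{eq:total}
|P|+|Q|+|A_0|+|J_0|=2m.
\end{equation}

Consider the vector $z=z_{j_\nu}(y_\nu)$, which is not in $Y$. By (c), it gives the leading term of $(\alpha^0_{j_\nu},\alpha^1_{j_\nu},\alpha^2_{j_\nu})$.
\begin{itemize}
\item If $j_\nu\in P$, then $z^0\ge0$, and therefore $z^1\ne0$.
\item If $j_\nu\in Q$, then $z^0\le0$, and therefore $z^2\neq0$.
\item If $j_\nu\in J_0$, then $z=(0,b,-b)$ for some $b>0$.
\end{itemize}
It follows that
\begin{equation}\label{eq:bases}
\ff(P\cup J_0,Q,A_0)\text{ and }\ff(P,Q\cup J_0,A_0)\text{ are bases of }\Lambda^*.
\end{equation}
Indeed, in both families the members indexed by $A_0\cup A_1\cup A_2$ cut out the span of $y_1,\dots,y_e$. On these vectors, the other $e$ members form a triangular matrix with non-zero diagonal.

\smallskip
\textbf{Part (1).} The family $\ff(P,Q,A_0)$ is independent. Lemma~\ref{lem:rank}(ii) and \eqref{eq:total} give $2m-|J_0|\le2m-\delta$.

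\smallskip
\textbf{Part (2).} The vector $\alpha^2$ is positive on $A_0$ and negative on $J_0$. Applying Lemma~\ref{lem:rank}(i) to $\beta\pm\eps'\alpha^2$ for a small $\eps'>0$, we get
\begin{align*}
\rk(P\cup A_0)+\rk(Q\cup J_0)&\le2m-\delta,\\
\rk(P\cup J_0)+\rk(Q\cup A_0)&\le2m-\delta.
\end{align*}
By \eqref{eq:bases}, $\rk(P\cup J_0)=|P|+|J_0|$ and $\rk(Q\cup J_0)=|Q|+|J_0|$. Every member of the bases in \eqref{eq:bases} is a linear combination of the functionals $z_i^1$ with $i\in P\cup A_0$ and $z_i^2$ with $i\in Q\cup A_0$. Hence $\rk(P\cup A_0)+\rk(Q\cup A_0)=2m$. Adding the two inequalities yields $|P|+|Q|+2|J_0|\le2m-2\delta$. By \eqref{eq:total}, this is (2).

\smallskip
\textbf{Part (3).} Let $j=j_1\in J_0$ and write $\lambda_j=\sum_{i\in A_0}\omega_i\lambda_i$. Since $\alpha^2$ is positive on $A_0$ and negative at $j$, there is an $h\in A_0$ with $\omega_h<0$. Put $C=A_0\setminus\{h\}$. We have
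\[
z_j(y_1)=(0,b,-b),\qquad z_h(y_1)=(0,-c,c)
\]
with $b>0$ and $c\ge0$. By (a) and (c), all members of $\ff(P,Q,C)$ vanish at $y_1$. By \eqref{eq:bases}, they also vanish at some $y'\in\Lambda$ with $z_h^0(y')=1$. Then $z_j^0(y')=\omega_h$.

Evaluate the pairs $(z_h^1,z_j^2)$ and $(z_h^2,z_j^1)$ on $(y_1,y')$. The two determinants are
\[
D_1=-c\,z_j^2(y')+b\,z_h^1(y'),\qquad D_2=c\,z_j^1(y')-b\,z_h^2(y').
\]
Since $z^1+z^2=-z^0$ on $\Pi$, we have $D_2-D_1=b-c\,\omega_h>0$. So at least one of
\[
\ff(P\cup\{h\},Q\cup\{j\},C),\qquad\ff(P\cup\{j\},Q\cup\{h\},C)
\]
is independent. Choose $\eta\in W$ that vanishes on $C$ and has $\eta_h=1$, so that $\eta_j=\omega_h<0$. The vectors $\beta+\eps'\eta$ and $\beta-\eps'\eta$ have the signs that Lemma~\ref{lem:rank}(ii) requires for these two families. Each family has $2m-|J_0|+1$ members, which proves (3).
\end{proof}

If $j_1$ lies in no $J_s$, then (1) gives $e\ge3\delta+1$. Otherwise (1) and (3) give the same bound. By (1) and (2), each $A_s$ has at least $3\delta$ elements. Therefore
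\[
2m=|A_0|+|A_1|+|A_2|+e\ge12\delta+1,
\]
and so $m\ge6\delta+1$. This means that $k\ge m-1-\delta\ge5\delta$. Consequently
\[
N\le d+1+m\le d+k+2+\delta\le d+k+2+\lfloor k/5\rfloor,
\]
contrary to the hypothesis.
\end{proof}

\section{Topological preliminaries and notation}\label{sec:prelim}

From now on $r\ge2$ and $D=(r-1)(d+1)$. Let $K=[r]^{*N}$ be the join of $N$ copies of an $r$-point set. Its faces are the tuples $(A_1,\dots,A_r)$ of pairwise disjoint subsets of $[N]$. Its points are the tuples $(a^1,\dots,a^r)$ of non-negative vectors in $\rr^N$ with pairwise disjoint supports and total coordinate sum $1$.

We use Sarkaria's tensor construction \cite{Sar92,BO97}. Choose $u_1,\dots,u_r\in\rr^{r-1}$ whose only linear dependence, up to scaling, is $u_1+\dots+u_r=0$. For $w_1,\dots,w_r\in\rr^{d+1}$, we have $\sum_sw_s\otimes u_s=0$ exactly when $w_1=\dots=w_r$. Define
\[
\Psi:K\to\rr^D,\qquad\Psi(a^1,\dots,a^r)=\sum_{s,i}a_i^s\,v_i\otimes u_s.
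\]
The compact polyhedron $Z=\Psi^{-1}(0)$ parametrizes the weighted Tverberg $r$-partitions of subsets of $S$. Sending each one to its common point gives a continuous surjection $\pi:Z\to T_r(S)$.

The next lemma is essentially due to Wdowinski \cite[Section 7.3]{Wdo25}, who works with a combinatorial model of the space of partitions. We include a proof for the model and coefficients that we need. It follows the incidence-space method of \cite{AK26,BB26}.

\begin{lemma}\label{lem:acyclic}
Let $q$ be a prime and $N\ge D+1$. Then $Z\neq\emptyset$, and $\widetilde H^i(Z;\zz_q)=0$ for all $i\le N-D-2$.
\end{lemma}

\begin{proof}
We compute in two ways the compactly supported cohomology of
\[
\mathcal U=\{(x,g)\in K\times S^{D-1}:\langle g,\Psi(x)\rangle<0\}.
\]
The fiber of $\mathcal U$ over $g$ is $K\setminus K_g$, where $K_g=\{x:\langle g,\Psi(x)\rangle\ge0\}$. By shrinking the weights of the vertices outside $K_g$, we deformation retract $K_g$ onto the subcomplex spanned by the vertices in $K_g$. Since $\sum_sv_i\otimes u_s=0$ for every $i$, this subcomplex is a join of $N$ non-empty sets. Thus both $K_g$ and $K$ are $(N-2)$-connected, and
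\[
H^i_c(K\setminus K_g)=H^i(K,K_g)=0\qquad\text{for }i\le N-2.
\]
The Leray spectral sequence with compact supports for $\mathcal U\to S^{D-1}$ gives $H^i_c(\mathcal U)=0$ for $i\le N-2$.

The other projection makes $\mathcal U$ a bundle over $K\setminus Z$. Its fibers are open hemispheres, which inherit an orientation from $S^{D-1}$. By the Thom isomorphism,
\[
H^i(K,Z)=H_c^i(K\setminus Z)\cong H_c^{i+D-1}(\mathcal U)=0\qquad\text{for }i\le N-D-1.
\]
The case $i=0$ shows that $Z\ne\emptyset$. The exact sequence of the pair $(K,Z)$ gives the rest.
\end{proof}

Fix a prime $q$ that divides $r$, and a free action of $G=\zz_q$ on $[r]$. Then $G$ acts freely on $K$ and $Z$, and $\pi$ is invariant. Call an invariant open subset of $Z$ \emph{split} if it has a continuous equivariant map to the discrete set $G$. Invariant open subsets of split sets are split, and so are disjoint unions of split sets. The following is a homological form of Dold's theorem \cite{Dol83}.

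\begin{lemma}\label{lem:genus}
The space $Z$ cannot be covered by fewer than $N-D$ split sets.
\end{lemma}

\begin{proof}
Suppose that $n\le N-D-1$ split sets cover $Z$. An invariant partition of unity gives an equivariant map from $Z$ to $G^{*n}$, which is a free complex of dimension $n-1$. Hence the map $H^n(BG;\zz_q)\to H^n(Z/G;\zz_q)$ is zero. By Lemma~\ref{lem:acyclic}, $\widetilde H^i(Z;\zz_q)=0$ for $i\le n-1$. The Serre spectral sequence of $EG\times_GZ\to BG$ then shows that the same map is injective. This is impossible, as $H^n(BG;\zz_q)\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{sec:core}

We pass from the fibers of $\pi$ to all of $Z$ by a covering argument, as in \cite{Kar10,Sob26}. The treatment of colorings is the usual one for complexes of graph homomorphisms \cite{BK06}.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Suppose that every $p\in T_r(S)$ either lies outside $C^t_r(S)$ or has $\chi(KG_p)<r+t$. We first show that each fiber $\pi^{-1}(p)$ is covered by $t$ split sets.

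\textbf{Case 1, $p\notin C_r^t(S)$.} For $i\in[N]$, let $O_i\subset Z$ be the set where $x_i$ has positive weight. The label of the part that contains $x_i$ is a continuous equivariant map from $O_i$ to the free $G$-set $[r]$, so $O_i$ is split. There is a $t$-element set $S'$ with $p\notin T_r(S\setminus S')$. The sets $O_i$ with $i\in S'$ cover $\pi^{-1}(p)$.

\textbf{Case 2, $KG_p$ has a proper coloring with $r+t-1$ colors.} Consider the faces $A=(A_1,\dots,A_r)$ of $K$ such that $p\in\conv A_s$ for all $s$. Let $c_s(A)$ be the set of colors of the vertices of $KG_p$ that are subsets of $A_s$. The sets $c_1(A),\dots,c_r(A)$ are non-empty and pairwise disjoint, so their total size is one of the $t$ numbers $r,\dots,r+t-1$.

For each such number $j$, take the faces $A$ with total size $j$. Let $O'_j$ be the union of the open stars of their barycenters in the barycentric subdivision of $K$. If two of these stars meet, then the faces are nested, so they have the same tuple $(c_1,\dots,c_r)$. This tuple is therefore a locally constant equivariant function on $O'_j$ with values in a free $G$-set, and $O'_j\cap Z$ is split. Each point of $K$ lies in the open star of the barycenter of the smallest face containing it. Hence these $t$ sets cover $\pi^{-1}(p)$.

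\smallskip
Since $Z$ is compact, each $p\in T_r(S)$ has an open neighborhood $U_p$ such that $\pi^{-1}(U_p)$ is covered by $t$ split sets. Triangulate $T_r(S)$ so finely that every open vertex star of the barycentric subdivision lies in some $U_p$. For each $j\in\{0,\dots,k\}$, the open stars of the barycenters of the $j$-simplices are pairwise disjoint. The preimage of their union is thus covered by $t$ split sets. Altogether, $Z$ is covered by $t(k+1)<N-D$ split sets, which contradicts Lemma~\ref{lem:genus}.
\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

The case $r=1$ is Radon's theorem, so we keep $r\ge2$. A face $A=(A_1,\dots,A_r)$ of $K$ is \emph{minimal at $p$} if each $A_s$ is affinely independent and $p$ lies in the relative interior of each $\conv A_s$. Every $p\in T_r(S)$ has such a face. Let $R(A)$ be the set of points of $S$ that $A$ does not use. If $T_{r+1}(S)=\emptyset$, then
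\begin{equation}\label{eq:disjoint}
\conv R(A)\cap\conv A_1\cap\dots\cap\conv A_r=\emptyset.
\end{equation}

The next lemma moves a Tverberg point towards the unused points. It relies on the cone version of B\'ar\'any's colorful Carath\'eodory theorem \cite{Bar82}: if a vector of $\rr^n$ lies in the cone generated by each of at least $n$ given sets, then it lies in a cone generated by one element from each set.

\begin{lemma}\label{lem:ascent}
Assume $N\ge D+\dim T_r(S)+2$. Let $A$ be minimal at $p$, and let $g$ be an affine function with $g(p)=0$ that is positive on $R(A)$. Then there are a point $\tilde p$ with $g(\tilde p)>0$ and a face $B$, minimal at $\tilde p$, such that $A_s\subset B_s$ for all $s$.
\end{lemma}

\begin{proof}
View $g$ as a linear functional on $\rr^{d+1}$. Put $L_s=\spn\{v_i:i\in A_s\}$ and $F=\bigcap_sL_s$. The vectors of $F$ near $(p,1)$ lie in the cone over $T_r(S)\times\{1\}$, so $\dim F\le\dim T_r(S)+1$. We first find pairwise disjoint sets $R_1,\dots,R_r\subset R(A)$ and a vector $w$ such that
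\begin{equation}\label{eq:direction}
g(w)>0,\qquad w\in L_s+\cone\{v_i:i\in R_s\}\quad\text{for all }s.
\end{equation}

If $g$ does not vanish on $F$, take a suitable $w\in F$ and empty sets $R_s$. Otherwise $g=g_1+\dots+g_r$, where $g_s$ vanishes on $L_s$. The subspace $M=\sum_sL_s\otimes u_s$ of $\rr^D$ has dimension $N-|R(A)|-\dim F$. Hence the space $(\rr^D/M)\times\rr$ has dimension at most $|R(A)|$. For each $i\in R(A)$, the $r$ vectors
\[
\big(v_i\otimes u_s+M,\ g_s(v_i)\big),\qquad s=1,\dots,r,
\]
add up to a positive multiple of $(0,1)$. By the colorful Carath\'eodory theorem, there are pairwise disjoint sets $R_s\subset R(A)$ and vectors $w_s\in\cone\{v_i:i\in R_s\}$ with
\[
\sum_sw_s\otimes u_s\in M,\qquad\sum_sg_s(w_s)=1.
\]
The first condition says that some vector $w$ lies in every $w_s+L_s$. The second then gives $g(w)=\sum_s g_s(w)=1$. This proves \eqref{eq:direction}.

Take each $R_s$ inclusion-minimal subject to \eqref{eq:direction}. Its vectors are then independent modulo $L_s$ and have positive coefficients in $w$. Let $B_s=A_s\cup R_s$. For small $\eps>0$ and every $s$, the vector $(p,1)+\eps w$ is a combination of the independent vectors $v_i$, $i\in B_s$, with positive coefficients. Rescaling it to the form $(\tilde p,1)$ finishes the proof.
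\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Suppose that $T_{r+1}(S)=\emptyset$, and write $T=T_r(S)$, which is non-empty. If $A$ is minimal at $p$, then by \eqref{eq:disjoint} there is a function $g$ as in Lemma~\ref{lem:ascent}. The lemma gives a non-degenerate segment $[p,\tilde p]\subset T$. This is a contradiction for $k=0$, so let $k=1$ and $N\ge D+3$.

Subdivide $T$ into a finite graph with straight edges, so that $\bigcap_s\conv B_s$ is a subgraph for every face $B$ of $K$. A \emph{state} is a pair $(p,A)$, where $p$ is a vertex of this graph and $A$ is minimal at $p$. The barycentric coordinates of $p$ in the sets $A_s$, divided by $r$, identify each state with a point of $Z$. We describe a step from any state to a new one.

Given $(p,A)$, choose $g$, $\tilde p$ and $B$ as in Lemma~\ref{lem:ascent}. Then $\sigma=\bigcap_s\conv B_s$ is a segment that contains $p$ and $\tilde p$. Let $pp'$ be the edge of $\sigma$ that leaves $p$ in the direction of $\tilde p$, so $g(p')>0$. Let $\ell$ be the line through $\sigma$.

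The line $\ell$ meets $\conv R(B)$. Otherwise some affine function would vanish on $\ell$ and be positive on $R(B)$. Lemma~\ref{lem:ascent}, applied to $B$ at $\tilde p$, would then give a face whose $r$ convex hulls all contain $\sigma$ and a point outside $\ell$. This would contradict $\dim T\le1$.

Choose $y\in\ell\cap\conv R(B)$. Since $R(B)\subset R(A)$, we have $g(y)>0$, and \eqref{eq:disjoint} gives $y\notin\sigma$. Thus $p'$ lies strictly between $p$ and $y$. Let $A'_s\subset B_s$ be the vertex set of the face of $\conv B_s$ that has $p'$ in its relative interior. The new state is $(p',A')$. Barycentric coordinates in the sets $B_s$ lift the edge $pp'$ to a path in $Z$ from $(p,A)$ to $(p',A')$.

The following step does not return to $p$. Indeed, $y\in\conv R(A')$, so the function $g'$ used in that step satisfies $g'(p')=0<g'(y)$. Hence $g'(p)<0$, while $g'$ is positive at the next vertex.

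There are finitely many states, so some state is eventually repeated. We obtain a loop in $Z$ whose image under $\pi$ is a non-empty closed walk in $T$ without backtracking. Such a walk is non-trivial in $\pi_1(T)$. The image of $\pi_1(Z)$ in the free group $\pi_1(T)$ is therefore a non-trivial free group, and so it maps onto $\zz_2$. It follows that $H^1(Z;\zz_2)\ne0$. Since $N-D-2\ge1$, this contradicts Lemma~\ref{lem:acyclic}.
\end{proof}

\section{Remarks}\label{sec:remarks}

We have not settled Conjecture~\ref{conj:kalai} in general. For $r=2$, Claim~\ref{claim:count} locates the loss. A positive defect forces $J_0$, $J_1$ and $J_2$ to be non-empty for every outcome of Lemma~\ref{lem:flag}. A positive answer to the following question would therefore remove the term $\lfloor k/5\rfloor$.

\begin{problem}
If $T_3(S)=\emptyset$, can the data in Lemma~\ref{lem:flag} always be chosen so that one of the sets $J_s$ is empty?
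\end{problem}

\subsection{Continuous maps}

For a continuous map $f$ from a simplex to $\rr^d$, the set $T_r(f)$ consists of the points in the images of $r$ pairwise disjoint faces. Theorem~\ref{thm:core} fails in this setting. If $r$ is not a prime power and $d$ is large, then $T_r(f)$ can be empty for a simplex with $(r-1)(d+1)+2$ vertices \cite{AKS23}.

Theorems~\ref{thm:radon} and~\ref{thm:graph} fail already for $r=d=2$ and $k=0$, although $2$ and $3$ are both prime. Index the barycentric coordinates of $\Delta^4$ by $\zz_5$, identify $\rr^2$ with $\mathbb C$, and let $\zeta=\exp(2\pi\sqrt{-1}/5)$. Define
\[
f(a)=\sum_{j\in\zz_5}\mu_j(a)\,\zeta^j,\qquad\mu_j(a)=\max\big\{0,\ a_j-\max\{a_{j+2},a_{j+3}\}\big\}.
\]
The support of $\mu(a)$ is contained in the support of $a$, and also in a pair of consecutive indices. So $f(a)$ determines $\mu(a)$, and the images of disjoint faces can meet only at the origin. No vertex is mapped to the origin, and five vertices do not contain three disjoint pairs. Hence $\dim T_2(f)\le0$ and $T_3(f)=\emptyset$.

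\subsection{On the number of points}

Let $k\le d$. A set of $(r-1)(d+1)+k+1$ points with algebraically independent coordinates has $\dim T_r(S)\le k$ and $T_{r+1}(S)=\emptyset$, by the usual count of codimensions. Thus Theorem~\ref{thm:graph} is optimal, and so is Theorem~\ref{thm:radon} for $k\le4$.

Theorem~\ref{thm:core} is optimal for all $r$, $t$ and $k\le d$. Take a $d$-simplex with a distinguished $k$-face. Repeat each vertex of this face $r-1+t$ times, and each other vertex $r-1$ times. This gives $(r-1)(d+1)+t(k+1)$ points, and $T_r(S)$ is the distinguished face. Any $p$ in this face has a positive barycentric coordinate at one of its vertices. After deleting $t$ copies of that vertex, $p$ is no longer an $r$-Tverberg point.

\end{document}
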